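\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\St}{\mathsf S}
\newcommand{\cP}{\mathcal P}
\newcommand{\T}{\mathbb T}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\Large\bf Continuous limits of the Toda hierarchy\\ far from equilibrium}

\begin{quote}\small
{\bf Abstract.}
The KdV hierarchy is shown to be the continuous limit of the periodic Toda hierarchy without any potential expansion. The ground state of a Lax operator defines a probability measure on the circle, its string. We take any solution of the $m$th KdV equation in the known well-posedness class, which is $H^{-1}$ for the KdV equation itself, and any Toda states whose strings tend weakly to its initial string. Under a combination of the first $m-1$ Toda equations, the strings then converge at later times as well, up to translation. The states need not be close to equilibrium, slowly varying or uniformly bounded. Periodic, quasi-periodic and random backgrounds of any amplitude are allowed. The number $m-1$ cannot be lowered, and on periodic backgrounds the translation is a uniform motion.
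\end{quote}

\section{Introduction}

Integrable lattices and soliton equations are linked by continuous limits, and the passage from the Toda lattice to the KdV equation is the basic example. To extend such a link to whole hierarchies, one takes linear combinations of the lattice equations with coefficients depending on the lattice step $h$. This is the recombination method \cite{ZR,MP}. For the Toda hierarchy, with potentials $w$ and $v$, it has been applied under Gieseker's expansion \cite{G96}
\begin{equation}\label{exp}
w=-2+\tfrac12 qh^2+h^2\sum_{i\ge1}\Phi_i(q)h^i,\qquad
v=1+\tfrac12 qh^2-h^2\sum_{i\ge1}\Phi_i(q)h^i,
\end{equation}
where $q=q(nh,t)$. Zeng, Lin and Cao \cite{ZLC} used at most two of the $\Phi_i$. Lin, Ma and Zeng \cite{LMZ} constructed differential polynomials $\Phi_1,\dots,\Phi_{2m-2}$ for which a combination of the first $m$ Toda vector fields has the $m$th KdV vector field as its leading term. Gieseker \cite{G03} obtained an expansion that is invariant under the hierarchy to all orders. These are results about formal series in $h$.

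For the first Toda equation there are also analytic results. Bambusi, Kappeler and Paul \cite{BKP1,BKP2} proved that the spectra, actions and frequencies converge, for periodic data at distance $O(h^2)$ from equilibrium with $C^2$ profiles. Convergence of solutions was proved, for more general chains, by Kwak and Yang \cite{KY} on the circle in $H^s$ with $s>0$, and by Koch and Liu \cite{KL1,KL2} on the line for $s>-3/4$. In all of these works the lattice tends to its equilibrium as $h\to0$.

In this paper we remove that assumption, together with the expansion (\ref{exp}). We attach a probability measure $\St[L]$ on the circle to each periodic Toda state $L$, and a measure $\St[q]$ to each periodic KdV potential. The latter determines $q$ up to an additive constant. Our only hypothesis on the Toda states $L_N$, of period $N=1/h$, is that $\St[L_N]\to\St[q(\cdot,0)]$ weakly. We prove the following.
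\begin{itemize}
\item[(a)] Under a combination of the first $m-1$ Toda equations, $\St[L_N(t)]$ follows the solution of the $m$th KdV equation up to translation (Proposition \ref{main}).
\item[(b)] If $q$ has at least $m$ open gaps, the first $m-2$ equations never suffice, whatever the states $L_N$ (Proposition \ref{sharp}).
\item[(c)] The hypothesis holds on periodic, quasi-periodic and random backgrounds of finite amplitude. On periodic backgrounds the translation is a uniform motion (Proposition \ref{back}). Near equilibrium the result gives convergence of the potentials in the usual sense (Proposition \ref{equil}).
\end{itemize}

The idea of comparing the two spectral curves near the edge of the spectrum is taken from \cite{BKP1,BKP2}. We also use Krein's strings \cite{KK,Kas} and the Abel map in the form given by Sodin and Yuditskii \cite{SY}. Far from equilibrium there is a new difficulty: the number of gaps away from the edge is of order $N$, and nothing is known about them. The main step is to show that their total effect on the Abel map is asymptotically a translation in $x$ (Lemmas \ref{decay} and \ref{abel}).

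\section{Notation and known results}

Let $E$ be the shift operator. A {\it Toda state} is an operator $L=E+w+vE^{-1}$ with real $N$-periodic coefficients and $v>0$. The state with coefficients $w(\cdot+n)$, $v(\cdot+n)$ is denoted by $L^{(n)}$. For a real polynomial $f$ we consider
\begin{equation}\label{toda}
L_t=[f(L)_-,L],
\end{equation}
where the subscript selects the negative powers of $E$. The choice $f(z)=z^k$ gives the $k$th Toda equation, whose vector field is $JK_{k+1}$ in the notation of \cite{LMZ}. These flows are global and isospectral \cite{Te}.

Let $\T=\mathbb R/\mathbb Z$ and $\bar L=\partial^2+q$ with $q$ real. The $m$th KdV equation on $\T$ is
\begin{equation}\label{kdv}
\bar L_t=[(\bar L^{m-1/2})_+,\bar L].
\end{equation}
For $m=2$ it reads $q_t=\frac14(3q^2+q_{xx})_x$. We call $q\in C([-T,T];H^{-1}(\T))$ an {\it admissible solution} if it is a finite-gap solution, or if it has infinitely many open gaps and is a limit of finite-gap solutions in this space. Finite-gap potentials are dense in the Sobolev spaces \cite{MO}, and the flow (\ref{kdv}) extends continuously to $H^{m-3}(\T)$ \cite{KT,KM,KKL}. Hence every initial value in $H^{m-3}(\T)$ gives an admissible solution for every $T>0$.

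\medskip
\noindent{\it Strings.}
Put $a_n=\sqrt{v_{n+1}}$. A diagonal conjugation turns $L$ into
\[
(\hat Ly)_n=a_ny_{n+1}+w_ny_n+a_{n-1}y_{n-1}.
\]
Let $\Lambda$ be the top of the spectrum of $\hat L$, and let $\phi$ be the positive periodic solution of $\hat L\phi=\Lambda\phi$. The {\it string} of $L$ is the probability measure on $\T$ given by
\begin{equation}\label{SL}
\St[L]=\frac1{I_+}\sum_{n=1}^N\phi_n^2\,\delta_{\xi_n},\qquad
\xi_n=\frac1{I_-}\sum_{k=1}^n\frac1{a_{k-1}\phi_{k-1}\phi_k},
\end{equation}
where $I_+$ makes the total mass equal to $1$ and $I_-$ makes $\xi_N=1$.

For $q\in H^{-1}(\T)$, let $\bar\Lambda$ and $\bar\phi$ be the corresponding objects for $\bar L$. Then $q=\bar\Lambda-r'-r^2$ with $r=\bar\phi'/\bar\phi\in L^2$, and $(r,\bar\Lambda)$ depends continuously on $q$ \cite{KT2}. Put $I_\pm=\int_0^1\bar\phi^{\pm2}$. The string $\St[q]$ is the image of $I_+^{-1}\bar\phi^2dx$ under $\xi(x)=I_-^{-1}\int_0^x\bar\phi^{-2}$. Its density is proportional to $\bar\phi^4$, so $\St[q]$ and $\bar\Lambda$ determine $q$. Translations of $q$, and shifts of $L$, rotate the string. We write $\dist$ for any metric of weak convergence on the probability measures on $\T$.

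Division by the ground state turns both $\bar Ly=(\bar\Lambda-\lambda)y$ and $\hat Ly=(\Lambda-\varepsilon\lambda)y$ into
\begin{equation}\label{string}
-Z''=\kappa\lambda Z\,\St ,
\end{equation}
with $\kappa=I_+I_-$ and $\kappa=\varepsilon I_+I_-$ respectively. When a Toda state is compared with $q$, we choose $\varepsilon$ so that the two values of $\kappa$ agree.

\medskip
\noindent{\it Spectral data.}
Let $Z_1,Z_2$ solve (\ref{string}) with $Z_1(0)=Z_2'(0)=1$ and $Z_1'(0)=Z_2(0)=0$, derivatives being taken from the right. The discriminant is
\[
\Delta(\lambda)=Z_1(1,\lambda)+Z_2'(1,\lambda)=2-\kappa\lambda+O(\lambda^2).
\]
It is an entire function of order at most $1/2$, and it is preserved by the flows. The spectrum $\Sigma=\Delta^{-1}([-2,2])$ consists of bands $B_l=[\beta_{l-1},\alpha_l]$, with $\beta_0=0$, separated by gaps $\Gamma_l=[\alpha_l,\beta_l]$, $l\ge1$. A gap is open if $\alpha_l<\beta_l$. A Toda state has $N$ bands and $N-1$ gaps. Each band contains one zero of $\Delta$, and
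\[
\dot\Delta=d\Delta/d\lambda=-\kappa\prod_l(1-\lambda/d_l),\qquad d_l\in\Gamma_l .
\]

The zeros $\mu_l$ of $Z_2(1,\cdot)$ lie one in each gap, and $\rho_l=Z_2'(1,\mu_l)$ satisfies $\rho_l+\rho_l^{-1}=\Delta(\mu_l)$. Any sequence $D=(\mu_l,\rho_l)_l$ with these two properties is called a {\it divisor}. Convergence of divisors means convergence for each $l$. We put $\sigma_l=1$ if $|\rho_l|<1$ and $\sigma_l=-1$ if $|\rho_l|>1$. If $\mu_l$ is an end of the gap, either sign may be used.

Let $R=\sqrt{\Delta^2-4}$ be the branch on $\mathbb C\setminus\Sigma$ for which $M_0=\log|(\Delta+R)/2|$ is positive. The {\it charge} of a function $u$ is $\frac1{2\pi}\nabla^2u$. The function $M_0$ vanishes on $\Sigma$, and its charge is a positive measure with mass $1$ on each band. The numbers $\eta_l=\max_{\Gamma_l}M_0$ are the Marchenko--Ostrovskii heights \cite{MO}. For a harmonic function with $u(\bar\lambda)=u(\lambda)$ we write $u'=2\,\partial u/\partial\lambda$. This function is holomorphic, and on the real axis it is the ordinary derivative.

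For $\lambda=k^2$, the equation $\bar Ly=(\bar\Lambda-\lambda)y$ is equivalent to the Zakharov--Shabat system $y'=ry+k\tilde y$, $\tilde y'=-ky-r\tilde y$. It follows that
\begin{equation}\label{hill}
\eta_l\le\|r\|_{L^1},\qquad
\sum_l\Big[(\sqrt{\alpha_l}-\pi l)^2+(\sqrt{\beta_l}-\pi l)^2\Big]\le C ,
\end{equation}
with $C$ locally uniform in $q\in H^{-1}$. The first bound comes from $(y^2+\tilde y^2)'\le2|r|(y^2+\tilde y^2)$. The second is the standard eigenvalue asymptotics \cite{GK}.

We need Krein's uniqueness theorem \cite{KK}; see also \cite{Eck}. The norming constants in its usual statement are $\kappa^{-1}\rho_l\,\partial_\lambda Z_2(1,\mu_l)$, and $Z_2(1,\lambda)=\prod(1-\lambda/\mu_l)$. So it can be put as follows.

\begin{prop}[Krein]\label{krein}
For given $\kappa$, a finite positive measure $\St$ on $(0,1)$ is determined by the sequence $(\mu_l,\rho_l)_l$.
\end{prop}

\noindent{\it The Abel map.}
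For an open gap $\Gamma_j$, let $\omega_j$ be the bounded harmonic function on $\mathbb C\setminus\Sigma$ equal to $1$ on $B_1\cup\dots\cup B_j$ and to $0$ on the other bands. Put
\begin{equation}\label{theta}
\theta_j(D)=-\frac12\sum_l\sigma_l\,\omega_j(\mu_l)\pmod 1 .
\end{equation}
We write $\theta_j[L]$ and $\theta_j[q]$ for its values at the divisors of $L$ and $q$.

A compact set $X\subset\mathbb R$ is homogeneous if $|X\cap(s-\delta,s+\delta)|\ge c\delta$ for some $c>0$, all $s\in X$ and all $0<\delta<1$. For such sets, Sodin and Yuditskii \cite{SY} proved that the Abel map, which is (\ref{theta}) up to signs and additive constants, converges absolutely and is a homeomorphism from the divisors onto a product of circles. For $q\in H^{-1}$, let $X$ be the image of $\Sigma\cup\{\infty\}$ under $\lambda\mapsto1/(1+\lambda)$. By (\ref{hill}), its $l$th band has length comparable to $l^{-3}$ and its $l$th gap has length $o(l^{-3})$. Thus $X$ is homogeneous, and we have the following.

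\begin{prop}[Sodin--Yuditskii]\label{sy}
For the spectrum of a potential in $H^{-1}(\T)$, the series (\ref{theta}) converge absolutely, and a divisor is determined by the numbers $\theta_j(D)$ for the open gaps $\Gamma_j$.
\end{prop}

\noindent{\it Frequencies.}
Consider the following conditions on a real entire function $\Psi$:
\begin{equation}\label{gapc}
\int_{\Gamma_l}\frac{\Psi}{R}\,d\lambda=0\ \text{ if $\Gamma_l$ is open},\qquad
\Psi(\alpha_l)=0\ \text{ otherwise}.
\end{equation}
They force $\Psi$ to have a zero in each gap. Let $\cP_m$ be the set of functions that satisfy (\ref{gapc}) and have the form
\begin{equation}\label{prod}
\Psi=A(\lambda)\prod_l(1-\lambda/c_l),\qquad c_l\in\Gamma_l,
\end{equation}
where $A=A_{m-1}\lambda^{m-1}+\dots+A_0$ is a real polynomial. For an open gap $\Gamma_j$, let $C_j$ be a positively oriented contour around $B_1\cup\dots\cup B_j$. Define
\begin{equation}\label{nu}
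\nu_j(\Psi)=\frac1{2\pi \mathrm i}\oint_{C_j}\frac\Psi R\,d\lambda,\qquad
\lc\Psi=\lim_{\lambda\to-\infty}\frac{\Psi}{(-\lambda)^{m-1}\dot\Delta}
=\frac{(-1)^mA_{m-1}}\kappa\prod_l\frac{d_l}{c_l}.
\end{equation}
For example, $\dot\Delta\in\cP_1$ and $\nu_j(\dot\Delta)=j$.

Suppose that the number $k$ of open gaps is finite. After the factors of the closed gaps are removed, $\cP_m$ consists of the polynomials of degree at most $k+m-1$ that satisfy $k$ linear conditions. No nonzero polynomial of degree less than $k$ satisfies them. So $\cP_m$ has dimension $m$, and the $m$ highest coefficients can be prescribed. In particular, for a Toda state the relation
\begin{equation}\label{fV}
\frac\Psi R=-\frac12\frac d{d\lambda}f(\Lambda-\varepsilon\lambda)+\frac V\lambda+O(\lambda^{-2}),\qquad\lambda\to\infty,
\end{equation}
is a linear bijection between $\cP_m$ and the pairs $(f,V)$ with $\deg f\le m-1$, $f(0)=0$ and $V\in\mathbb R$. The function $\dot\Delta$ corresponds to $(0,N)$.

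The next lemma is the classical linearization of the flows \cite{Te,GH,VY}. Appendix A derives it in our normalization.

\begin{lemma}\label{lin}
{\rm(a)} If $L(t)$ solves (\ref{toda}) and $\Psi$ corresponds to $(f,V)$, then
\[
\theta_j[L^{(n)}(t)]=\theta_j[L(0)]+t\nu_j(\Psi)+j(n-Vt)/N .
\]
{\rm(b)} For a finite-gap solution of (\ref{kdv}) there is $\Psi\in\cP_m$ such that
\begin{equation}\label{linK}
\lc\Psi=2m-1,\qquad
\theta_j[q(\cdot+x,t)]=\theta_j[q(\cdot,0)]+t\nu_j(\Psi)+jx .
\end{equation}
\end{lemma}

\section{The continuous limits for arbitrary periodic data}

In this section, objects without an index $N$ belong to a potential $q\in H^{-1}(\T)$. Objects with an index $N$ belong either to Toda states of period $N\to\infty$ or to a sequence of finite-gap potentials, and $\kappa_N\to\kappa$. Unless stated otherwise, ``open'' refers to the gaps of $q$. Constants $C$ do not depend on $N$.

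We begin with a form of the continuity of Krein's correspondence \cite{Kas}.

\begin{lemma}\label{cont}
If $\St_N\to\St[q]$, then $\Delta_N\to\Delta$ locally uniformly and the divisors of $\St_N$ converge to that of $q$. Conversely, if the divisors converge to that of $q$, then $\St_N\to\St[q]$.
\end{lemma}

\pf Regard the strings as measures on $(0,1]$. Iteration of (\ref{string}) gives
\[
Z_2'(1,\lambda)=1+\sum_{k\ge1}(-\kappa\lambda)^k\int\xi_1(\xi_2-\xi_1)_+\cdots(\xi_k-\xi_{k-1})_+\,d\St^{\otimes k}.
\]
For $Z_2(1,\lambda)$ the integrand has the further factor $1-\xi_k$. For $Z_1(1,\lambda)$ it has this factor and lacks the factor $\xi_1$. All integrands are continuous on $[0,1]^k$, and the integrals are at most $1/k!$. So the three series depend continuously on a probability measure on $[0,1]$. Since $\St[q]$ has no atoms, the first assertion follows, with Hurwitz's theorem for the zeros.

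For the converse, let $\St_*$ be a weak limit point of $\St_N$ on $[0,1]$. An atom at $0$ does not affect $Z_2$. An atom at $1$ changes only $Z_2'(1,\lambda)$, by a multiple of $Z_2(1,\lambda)$. Hence the restriction of $\St_*$ to $(0,1)$ has the divisor of $q$, and it equals $\St[q]$ by Proposition \ref{krein}. Its mass is $1$, so $\St_*=\St[q]$.\epf

In Lemmas \ref{harm}--\ref{freq} we assume that $\Delta_N\to\Delta$ locally uniformly. Then $\alpha_l^N\to\alpha_l$ and $\beta_l^N\to\beta_l$ for every $l$.

\begin{lemma}\label{harm}
For each open gap $\Gamma_j$, we have $\omega_j^N\to\omega_j$ locally uniformly on $\mathbb C$. Moreover,
\begin{equation}\label{tail}
\lim_{K\to\infty}\limsup_{N\to\infty}\sum_{l>K}1/\alpha_l^N=0 .
\end{equation}
\end{lemma}

\pf On a bounded set, the lengths of the bands and of the $j$th gap are bounded below for large $N$. By Beurling's estimate, the functions $\omega_j^N$ are uniformly H\"older continuous there. Each limit point is bounded and continuous, is harmonic off $\Sigma$, and has the boundary values of $\omega_j$. So it equals $\omega_j$.

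Let $z_l^N\le\alpha_l^N$ be the zero of $\Delta_N$ in the $l$th band. Hadamard's factorization gives $\sum1/z_l^N=\kappa_N/2$ and $\sum1/z_l=\kappa/2$. The terms are positive, and both the terms and the sums converge. This gives (\ref{tail}).\epf

The next estimate is the key one. It assumes nothing about the distant gaps.

\begin{lemma}\label{decay}
Let $\Delta_N$ belong to Toda states, and let $\Gamma_i$, $\Gamma_j$ be open with $i<j$. For large $N$,
\[
|\,i\,\omega_j^N(\mu)-j\,\omega_i^N(\mu)|\le C/\mu\qquad\text{for all }\mu\ge4\beta_j .
\]
\end{lemma}

\pf We omit the index $N$ and put $u=i\omega_j-j\omega_i$. The Green function with pole at infinity is $M_0/N$. Hence $\omega_j(\infty)=j/N$ and $\omega_i(\infty)=i/N$, so that $u(\infty)=0$.

By reflection across the bands, $Q=u'R$ is a real polynomial of degree at most $N-2$ which vanishes at the closed gaps. The function $u$ vanishes on $B_{j+1},\dots,B_N$ and at infinity. By Rolle's theorem, $Q$ has a zero $c_l\in\Gamma_l$ for $j<l<N$, and one more zero $c_N>\alpha_N$. Therefore $u'=AF/W$, where $A$ is a polynomial of degree at most $j-2$ and
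\[
W^2=-4\kappa\lambda\Big(1-\frac\lambda{\alpha_j}\Big)\prod_{l<j}\Big(1-\frac\lambda{\alpha_l}\Big)\Big(1-\frac\lambda{\beta_l}\Big),\qquad
F=\prod_{l=j+1}^N\frac{1-\lambda/c_l}{\sqrt{(1-\lambda/\beta_{l-1})(1-\lambda/\alpha_l)}} .
\]
The intervals $[\beta_{l-1},c_l]$ do not overlap, so
\[
\log F(\lambda)=\int_{\beta_j}^\infty\Big(\frac1{s-\lambda}-\frac1s\Big)b(s)\,ds,\qquad0\le b\le1 .
\]
For $\lambda<0$ this gives $F\ge(1-\lambda/\beta_j)^{-1}$. Since $|u|\le j$, the derivative $u'$ is bounded on $[-j,-1]$ uniformly in $N$. Hence the coefficients of $A$ are bounded.

Let $\vartheta=\arg\lambda$. The real part of the kernel is positive only if $\cos\vartheta>0$ and $s>|\lambda|/\cos\vartheta$. Its integral over that half-line is $-\log|\sin\vartheta|$. Thus $|F|\le1/|\sin\vartheta|$. Since $W^2$ has degree $2j$,
\[
|u'(\lambda)|\le\frac C{|\lambda|^2|\sin\vartheta|},\qquad|\lambda|\ge\tfrac32\beta_j .
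\]
Integrate from infinity along the imaginary axis, and then along a circle centred at $0$. This yields
\[
|u(\lambda)|\le C|\lambda|^{-1}\big(1+\log(1/|\vartheta|)\big),\qquad0<|\vartheta|\le1 .
\]
Finally, $|u|$ is subharmonic for $|\lambda|>\beta_j$, because $u$ vanishes on that part of $\Sigma$. So $|u(\mu)|$ is at most the mean of $|u|$ over the circle $|\lambda-\mu|=\mu/2$. The logarithm is integrable on this circle, and the lemma follows.\epf

The distant gaps have no effect at all if the heights are bounded on average, that is, if
\begin{equation}\label{ces}
\eta_1^N+\dots+\eta_l^N\le Hl\qquad\text{for all $l$ and $N$,}
\end{equation}
with a constant $H$.

\begin{lemma}\label{height}
If (\ref{ces}) holds, $\Gamma_j$ is open and $K>j$, then for large $N$
\[
\sum_{l>2K}\max_{\Gamma_l^N}\omega_j^N\le\frac{2H}{\log(\beta_K^N/\beta_j^N)} .
\]
\end{lemma}

\pf We omit the index $N$; in this proof the open gaps are those of $\Delta_N$. For $i>j$, let $e_i\ge0$ be the charge of $\omega_j$ on $B_i$. For $s\ge\beta_j$, the mean of $\omega_j$ over $|\lambda|=s$ is a convex function of $\log s$ with values in $[0,1]$. Its slope therefore tends to $0$, and equals minus the charge in $|\lambda|>s$. Convexity gives
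\begin{equation}\label{jensen}
\sum_{i>K}e_i\le1/\log(\beta_K/\beta_j).
\end{equation}

Let $\mu$ be an interior point of $\Gamma_l$, $l>j$, and put $\tau=\omega_j(\mu)/M_0(\mu)$. The ratio $\omega_j'/M_0'$ is rational and vanishes at infinity. Its poles are simple and lie among the points $d_i$ of the open gaps. By Rolle's theorem, $(\omega_j-\tau M_0)'$ has a zero $c_i$ in each open gap other than $\Gamma_j$, and a second zero $c'$ in $\Gamma_l$. Counting degrees, we get
\[
1-\frac{\omega_j'}{\tau M_0'}=\frac{\lambda-c'}{\lambda-d_j}\prod_{i\ne j}\frac{\lambda-c_i}{\lambda-d_i},
\]
with the product over the open gaps. The right side is negative on $B_{j+1},\dots,B_l$. On the bands, $\omega_j'/M_0'$ is the ratio of the two charge densities. Hence $\tau\le\bar e_l$, where $\bar e_l=\min_{j<i\le l}e_i$, and so $\max_{\Gamma_l}\omega_j\le\bar e_l\eta_l$.

The weights $\bar e_{\max(l,2K)}$ are nonincreasing in $l\ge1$. Summation by parts and (\ref{ces}) give
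\[
\sum_{l>2K}\bar e_l\eta_l\le H\Big(2K\bar e_{2K}+\sum_{l>2K}\bar e_l\Big)\le2H\sum_{l>K}e_l .
\]
Now apply (\ref{jensen}).\epf

\begin{lemma}\label{abel}
Let divisors $D_N$ of $\Delta_N$ converge to a divisor $D$ of $\Delta$. In the Toda case there are real numbers $\tau_N$ such that
\[
\theta_j^N(D_N)-j\tau_N\to\theta_j(D)\pmod1\qquad\text{for every open gap }\Gamma_j .
\]
If (\ref{ces}) holds, this is true with $\tau_N=0$, both for Toda states and for finite-gap potentials.
\end{lemma}

\pf When $\mu_l$ is an end of its gap, use the sign $\sigma_l^N$ in the series for $\theta_j(D)$. Let $\delta_j^N\in\mathbb R$ be the difference of the series (\ref{theta}) for $D_N$ and for $D$. Each term of this difference tends to $0$ by Lemma \ref{harm}. The series for $D$ converges absolutely by Proposition \ref{sy}.

Under (\ref{ces}), Lemma \ref{height} controls the tail of the series for $D_N$, so $\delta_j^N\to0$. In the general Toda case, fix an open gap $\Gamma_i$. By Lemma \ref{decay}, the points $\mu_l^N$ with $l>K$ contribute at most $C\sum_{l>K}1/\alpha_l^N$ to $i\delta_j^N-j\delta_i^N$ once $K$ is large. By (\ref{tail}), $i\delta_j^N-j\delta_i^N\to0$. Take $\tau_N=\delta_i^N/i$.\epf

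We turn to the frequencies.

\begin{lemma}\label{freq}
{\rm(a)} The sets $\cP_m$ and $\cP_m^N$ are linear spaces. An element is determined by its values at $-1,\dots,-m$. It is also determined by its frequencies $\nu_j$ at any $m$ open gaps.

{\rm(b)} Let $\Psi_N\in\cP_m^N$. Suppose that the values $\Psi_N(-1),\dots,\Psi_N(-m)$ are bounded, or that $\nu_j(\Psi_N)$ is bounded for $m$ open gaps. Then a subsequence converges locally uniformly to some $\Psi\in\cP_m$, and along it $\nu_j(\Psi_N)\to\nu_j(\Psi)$ for each open gap. If in addition
\begin{equation}\label{short}
\lim_{K\to\infty}\limsup_{N\to\infty}\sum_{l>K}(\beta_l^N-\alpha_l^N)/\alpha_l^N=0,
\end{equation}
then $\lc\Psi_N\to\lc\Psi$ along this subsequence.
\end{lemma}

\pf (a) Linearity needs proof only if infinitely many gaps are open. Put $\gamma_l=\beta_l-\alpha_l$, so that $(\gamma_l/l)\in\ell^2$ by (\ref{hill}). Let $c_l,c_l'\in\Gamma_l$, and let $|\lambda|=\pi^2(k+\frac12)^2$ with $k$ a large integer. The distance from $\lambda$ to $\Gamma_l$ is at least $l(1+|k-l|)/C$. Hence
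\[
\log\prod_l\Big|\frac{1-\lambda/c_l'}{1-\lambda/c_l}\Big|\le\sum_l\frac{\gamma_l}{\alpha_l}+C\sum_l\frac{\gamma_l/l}{1+|k-l|}\le C .
\]
A sum of two elements of $\cP_m$ satisfies (\ref{gapc}), so it has zeros $c_l\in\Gamma_l$. Its quotient by $\prod(1-\lambda/c_l)$ is entire and is $O(|\lambda|^{m-1})$ on these circles. It is therefore a polynomial of degree at most $m-1$.

If $\Psi$ vanishes at $-1,\dots,-m$, then $A=0$ in (\ref{prod}). Next, $\nu_j(\Psi)$ is the integral of $\Psi/\dot\Delta$ over $B_1\cup\dots\cup B_j$ against the charge of $M_0$. Inside the bands, $\Psi/\dot\Delta$ is a negative function times $A$. If $m$ frequencies vanish, then $A$ has a zero in each of $m$ disjoint intervals, and again $A=0$.

(b) Pass to a subsequence along which $c_l^N\to c_l\in\Gamma_l$ for each $l$. By (\ref{tail}), the products in (\ref{prod}) converge locally uniformly. They are at least $1$ at negative $\lambda$. If the values $\Psi_N(-i)$ are bounded, so are the polynomials $A_N$, and we may assume that they converge. The integrals in (\ref{gapc}) can be written as contour integrals around the gaps. So they pass to the limit, as do the $\nu_j$. Under (\ref{short}), the product in (\ref{nu}) converges as well.

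Suppose that $m$ frequencies are bounded but $\max_i|\Psi_N(-i)|$ is not. Divide $\Psi_N$ by this maximum and apply the first case. The limit is a nonzero element of $\cP_m$ with $m$ vanishing frequencies, which contradicts (a).\epf

We shall twice use the following fact. If $s_N\in\mathbb R$ and $ts_N$ converges modulo $1$ for every $t$ in an interval, then $s_N$ converges. Indeed, $s_N$ is bounded by the Riemann--Lebesgue lemma and dominated convergence, and any two limit points coincide.

\begin{lemma}\label{adm}
For every admissible solution of (\ref{kdv}) there is $\Psi\in\cP_m$ satisfying (\ref{linK}).
\end{lemma}

\pf By Lemma \ref{lin}, we may assume that $q$ has infinitely many open gaps. Let $q_N$ be finite-gap solutions tending to $q$, and let $\Psi_N$ be given by Lemma \ref{lin}. By Lemma \ref{cont}, the discriminants and divisors of $q_N(\cdot+x,t)$ converge for all $x$ and $t$. In particular, $\Delta$ does not depend on $t$. Conditions (\ref{ces}) and (\ref{short}) follow from (\ref{hill}). Lemma \ref{abel} gives
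\[
\theta_j^N[q_N(\cdot+x,t)]\to\theta_j[q(\cdot+x,t)].
\]
Thus $t\nu_j(\Psi_N)$ converges modulo $1$ for $|t|\le T$, and so $\nu_j(\Psi_N)$ converges for each open gap. Lemma \ref{freq} provides a limit $\Psi$, which inherits (\ref{linK}).\epf

We can now give the recombination rule and prove the main result.

\begin{prop}\label{main}
Let $m\ge2$, and let $q$ be an admissible solution of the $m$th KdV equation. Let $L_N$ be any Toda states of period $N\to\infty$ such that
\begin{equation}\label{hyp}
\St[L_N]\to\St[q(\cdot,0)] .
\end{equation}
Take $\Psi$ from Lemma \ref{adm}, and define $\Psi_N\in\cP_m^N$ by
\begin{equation}\label{rule}
\Psi_N(-i)=\Psi(-i),\qquad i=1,\dots,m .
\end{equation}
Let $(f_N,V_N)$ correspond to $\Psi_N$ by (\ref{fV}), so that $\deg f_N\le m-1$. Then the solution of $L_t=[f_N(L)_-,L]$ with initial value $L_N$ satisfies
\begin{equation}\label{conc}
\sup_{|t|\le T}\ \inf_{x\in\T}\ \dist\big(\St[L_N(t)],\St[q(\cdot+x,t)]\big)\to0 .
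\end{equation}
If (\ref{ces}) holds as well, then
\begin{equation}\label{frame}
\sup_{|t|\le T}\ \sup_{n\in\mathbb Z}\ \dist\Big(\St[L_N^{(n)}(t)],\St\Big[q\Big(\cdot+\frac{n-V_Nt}N,t\Big)\Big]\Big)\to0 .
\end{equation}
\end{prop}

\pf By Lemma \ref{cont}, $\Delta_N\to\Delta$ and the initial divisors converge. Since $\cP_m^N$ has dimension $m$, Lemma \ref{freq} shows that (\ref{rule}) has a unique solution and that $\nu_j(\Psi_N)\to\nu_j(\Psi)$ for each open gap.

Take any times $t_N\to t$ in $[-T,T]$ and any integers $n_N$, and put $x_N=(n_N-V_Nt_N)/N$. The discriminant of $L_N^{(n_N)}(t_N)$ is still $\Delta_N$. So along a subsequence its divisor converges to a divisor $D$ of $\Delta$. Lemma \ref{lin} gives
\[
\theta_j^N[L_N^{(n_N)}(t_N)]=\theta_j^N[L_N]+t_N\nu_j(\Psi_N)+jx_N .
\]
Apply Lemma \ref{abel} to the initial divisors and to those at time $t_N$, and call the resulting numbers $\tau_N^0$ and $\tau_N$. Along a further subsequence, $x_N+\tau_N^0-\tau_N$ converges modulo $1$ to some $x$. Then, for each open gap,
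\[
\theta_j(D)=\theta_j[q(\cdot,0)]+t\nu_j(\Psi)+jx=\theta_j[q(\cdot+x,t)] .
\]
By Proposition \ref{sy}, $D$ is the divisor of $q(\cdot+x,t)$. If no gap is open, this is trivially so, since there is only one divisor. Lemma \ref{cont} now gives
\[
\St[L_N^{(n_N)}(t_N)]\to\St[q(\cdot+x,t)] .
\]
The argument applies to every subsequence, and the right side is continuous in $(x,t)$. This proves (\ref{conc}). Under (\ref{ces}) we take $\tau_N^0=\tau_N=0$, so that $x=\lim x_N$. This proves (\ref{frame}).\epf

For $m=2$, the polynomial $f_N$ is a multiple of $z$. Thus the Toda lattice itself, with time rescaled, converges to the KdV equation whenever (\ref{hyp}) holds, for every initial potential in $H^{-1}(\T)$.

\begin{prop}\label{sharp}
Let $q$ and $L_N$ be as in Proposition \ref{main}, and suppose that $q$ has at least $m$ open gaps. Then (\ref{conc}) fails for every sequence of real polynomials $f_N$ of degree at most $m-2$.
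\end{prop}

\pf Suppose that (\ref{conc}) holds, and fix an open gap $\Gamma_i$. Let $\Psi_N\in\cP_{m-1}^N$ correspond to $(f_N-f_N(0),V_N)$. A change of $V_N$ adds a multiple of $\dot\Delta_N$, so we can arrange that $\nu_i(\Psi_N)=\nu_i(\Psi)$.

The combination $i\theta_j-j\theta_i$ is unchanged by translations, and the numbers $\tau_N$ of Lemma \ref{abel} cancel in it. By Lemmas \ref{lin}, \ref{cont}, \ref{abel} and \ref{adm},
\[
t\,i\,\big(\nu_j(\Psi_N)-\nu_j(\Psi)\big)\to0\pmod1
\]
for $|t|\le T$ and each open gap $\Gamma_j$. Hence $\nu_j(\Psi_N)\to\nu_j(\Psi)$. By Lemma \ref{freq}, $\Psi_N\to\Psi$. The same lemma with $m-1$ in place of $m$ then gives $\Psi\in\cP_{m-1}$. This contradicts $\lc\Psi=2m-1$.\epf

In the rest of the section we verify (\ref{hyp}) and (\ref{ces}) for concrete data. Let $h=1/N$.

\begin{lemma}\label{test}
Let $q\in L^1(\T)$. Suppose that there are positive $N$-periodic sequences $\chi$ such that, uniformly in $x\in[0,1]$,
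\[
h\sum_{1\le n\le Nx}\chi_n^2\to x,\qquad
h\sum_{1\le n\le Nx}\frac1{a_{n-1}\chi_{n-1}\chi_n}\to x,\qquad
\frac1h\sum_{1\le n\le Nx}\chi_n(\hat L_N\chi)_n\to\int_0^xq ,
\]
and $\sum_{n=1}^N|\chi_n(\hat L_N\chi)_n|\le Ch$. Then $\St[L_N]\to\St[q]$, $h^{-2}\Lambda_N\to\bar\Lambda$ and $h^{-2}\varepsilon_N\to1$.
\end{lemma}

\pf With $y=\chi Y$, the equation $\hat L_Ny=h^2\zeta y$ becomes
\[
Y_n-Y_{n-1}=\frac{h\,P_{n-1}}{a_{n-1}\chi_{n-1}\chi_n},\qquad
P_n-P_{n-1}=\big(h\zeta\chi_n^2-h^{-1}\chi_n(\hat L_N\chi)_n\big)Y_n .
\]
The coefficients define measures of bounded total variation whose distribution functions converge uniformly. Solve the system by iteration. The $k$th term is bounded by $C^k/k!$, and by induction it converges uniformly to the $k$th term for $Y'=P$, $P'=(\zeta-q)Y$. So the transfer matrices converge, uniformly in $x$ and locally uniformly in $\zeta$.

The periodic eigenvalue $\bar\Lambda$ is simple. Hence there are periodic eigenvalues $\zeta_N\to\bar\Lambda$ whose eigenfunctions satisfy $Y_n-\bar\phi(nh)\to0$ uniformly. These are positive for large $N$. So $\Lambda_N=h^2\zeta_N$ and $\phi=\chi Y$. The partial sums in (\ref{SL}), multiplied by $h$, now converge to $\int_0^x\bar\phi^{\pm2}$. This gives the convergence of the strings, and also $h^2I_+I_-\to\kappa$.\epf

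Let $(g_n)_{n\ge1}$ and $(\ell_n)_{n\ge1}$ be any positive sequences whose arithmetic means tend to $1$. They may be periodic, quasi-periodic, or typical samples of ergodic random sequences with mean $1$. Keep their first $N$ terms, repeat them periodically, and put
\begin{equation}\label{bg}
w_n=-\frac1{g_n}\Big(\frac1{\ell_n}+\frac1{\ell_{n+1}}\Big)+h^2q(nh,0),\qquad
v_n=\frac1{\ell_n^2\,g_{n-1}g_n}.
\end{equation}
The equilibrium is $g=\ell=1$. Every periodic Toda state occurs as a background in (\ref{bg}), after a change $(w,v)\mapsto(cw+c',c^2v)$.

\begin{prop}\label{back}
Let $q$ be an admissible solution with $q(\cdot,0)$ continuous. Then the states (\ref{bg}) satisfy (\ref{hyp}), and hence (\ref{conc}). If $g$ and $\ell$ have a fixed period $p$ dividing $N$, then (\ref{frame}) holds. More generally, (\ref{ces}) holds for all states whose coefficients are within $O(h^2)$ of those of a fixed state of period $p$ dividing $N$.
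\end{prop}

\pf For $\chi_n=\sqrt{g_n}$, the three sums in Lemma \ref{test} are $h\sum g_n$, $h\sum\ell_n$ and $h\sum g_nq(nh,0)$. This proves (\ref{hyp}).

It remains to prove the last assertion. In the variable $z=\Lambda-\varepsilon\lambda$, the band edges are eigenvalues of symmetric matrices. So they differ by $O(h^2)$ from those of the background, regarded as $N$-periodic. If $l$ is not a multiple of $N/p$, the $l$th gap of the background is closed. Then each point $z$ of the $l$th gap of $L_N$ is within $O(h^2)$ of the background spectrum.

At such a point, the background transfer matrix over $p$ sites is bounded, has determinant $1$, and has trace at most $2+Ch^2$ in modulus. Its eigenvalues are therefore at most $1+Ch$ in modulus. Make it triangular by a unitary conjugation, and multiply its off-diagonal entry by $h$ through a diagonal conjugation. Its norm is then at most $1+Ch$, and the $O(h^2)$ perturbation in each cell becomes $O(h)$. The product over the $N/p$ cells is bounded, so $\eta_l^N\le C$.

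For the other $p-1$ values of $l$, we have $\eta_l^N\le CN\le Cpl$. Together these bounds give (\ref{ces}).\epf

Any $q(\cdot,0)\in H^{-1}$ can be placed on these backgrounds too. Omit the term $h^2q$ in (\ref{bg}), and replace $g_n$ and $\ell_n$ by $g_n\bar\phi(nh)^2$ and $\ell_n\bar\phi(nh)^{-2}$. The ground state is then $\sqrt{g_n}\,\bar\phi(nh)$, and (\ref{hyp}) follows directly from (\ref{SL}).

Finally, we return to the setting of (\ref{exp}), where the convergence of strings takes a familiar form.

\begin{prop}\label{equil}
Let $q$ be an admissible solution. Suppose that at $t=0$ we have $w=-2+O(h^2)$ and $v=1+O(h^2)$ uniformly in $n$, and that $h^{-2}(w+v+1)(\lfloor Nx\rfloor)$ tends weakly in $L^2$ to $q(x,0)$. Then (\ref{hyp}) and (\ref{ces}) hold, and
\[
q_N(x,t)=h^{-2}(w+v+1)(\lfloor Nx+V_Nt\rfloor,t)
\]
tends to $q$ in $H^{-1}(\T)$, uniformly for $|t|\le T$. The coefficient of $z^{m-1}$ in $f_N$ is
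\[
-\frac{2(2m-1)}{m-1}\,h^{1-2m}\,(1+o(1)).
\]
\end{prop}

\pf The sum of $\frac12(w+2)^2+v-1-\log v$ over a period is conserved and is $O(h^3)$. So at all times $v-1=O(h^{3/2})$, and $h^{-2}(w+2)$ and $h^{-2}(v-1)$ are bounded in $L^2(\T)$. Also
\[
(\hat L1)_n=w_n+1+\tfrac12(v_n+v_{n+1})+O\big((v_n-1)^2+(v_{n+1}-1)^2\big).
\]
Lemma \ref{test} with $\chi=1$ gives (\ref{hyp}), and Proposition \ref{back} gives (\ref{ces}).

Let $t_N\to t$, and let $\tilde q$ be a weak limit point of $q_N(\cdot,t_N)$ in $L^2$. Lemma \ref{test} with $\chi=1$ also applies to $L_N^{(\lfloor V_Nt_N\rfloor)}(t_N)$ and $\tilde q$. By (\ref{frame}) and the conservation of $\Lambda_N$ and $\bar\Lambda$, the potentials $\tilde q$ and $q(\cdot,t)$ have the same string and the same top of the spectrum. So they coincide. Since $L^2$ embeds compactly in $H^{-1}$, the convergence follows.

Comparison with the equilibrium spectrum gives $\beta_l^N-\alpha_l^N\le C$ and $\alpha_l^N\ge l^2/C-C$. So (\ref{short}) holds, and $\lc\Psi_N\to2m-1$. By (\ref{fV}), the coefficient in question equals $-2N\varepsilon_N^{1-m}\lc\Psi_N/(m-1)$. It remains to use $\varepsilon_N\sim h^2$.\epf

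For example, $m=2$ gives $f_N\sim-6h^{-3}z$. This agrees with the linearized Toda equation, in which $\partial_t=-2\sinh(h\partial/2)=-h\partial-\frac1{24}h^3\partial^3-\dots$, and with the term $\frac14q_{xxx}$ of the KdV equation.

\section{Conclusions and remarks}

We have shown that the continuous limit from the Toda hierarchy to the KdV hierarchy depends only on the edge of the spectrum. If the strings converge at one time, the recombined Toda solutions follow the KdV solution up to translation, whatever the rest of the spectrum is.

In comparison with \cite{LMZ,G03}, the limit holds for solutions and needs none of the terms $\Phi_i$. It uses the Toda equations of orders $1,\dots,m-1$, one fewer than \cite{LMZ}, and this number is optimal. The equation that is saved is replaced by the translation. Our coefficients also differ in kind from the universal ones of \cite{LMZ}: they depend on the conserved quantities of the data through (\ref{rule}).

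In comparison with \cite{BKP1,BKP2,KY,KL1,KL2}, all the flows are treated and the lattice need not be near equilibrium. On the other hand, our method is confined to periodic data and to the integrable lattice, and it gives no rate of convergence.

Some condition is needed for the uniform frame in (\ref{frame}). Take $g_n=\ell_n=\frac12$ on one half of the period and $g_n=\ell_n=\frac32$ on the other, and put $X_n=h\sum_{k\le n}g_k$. Modulate these sequences by $\bar\phi(X_n)^{\pm2}$, as was done after Proposition \ref{back}. Then (\ref{hyp}) holds, but the site $n$ corresponds to $x=X_n$ and not to $x=nh$. We do not know whether (\ref{frame}) holds on random backgrounds.

\section*{Appendix A. Proof of Lemma \ref{lin}}

Let $\psi_+$ and $\psi_-$ be the Floquet solutions that decay at $+\infty$ and at $-\infty$ respectively, in the symmetric gauge for a Toda state. Let them evolve by $\psi_t=f(L)_-\psi$, or by $\psi_t=(\bar L^{m-1/2})_+\psi$, and let them equal $1$ at the origin at time $0$. Put $\Xi=\psi_+/\psi_-$, evaluated at $(n,t)$ or at $(x,t)$. Write $(\mu_l,\sigma_l)$ for the initial divisor and $(\tilde\mu_l,\tilde\sigma_l)$ for the divisor at this point. By continuity on the isospectral torus, we may assume that these points are interior to the open gaps. The closed gaps contribute constants to (\ref{theta}).

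We use the standard properties of the Baker--Akhiezer function \cite{Te,GH}. The function $\Xi$ is meromorphic on $\mathbb C\setminus\Sigma$ and real on the real axis. It has modulus $1$ on $\Sigma$ and equals $1$ at the branch points. Its zeros and poles are those of $\prod(\lambda-\tilde\mu_l)^{\tilde\sigma_l}(\lambda-\mu_l)^{-\sigma_l}$, with the product over the open gaps.

For $\Psi\in\cP_m$, put $M_\Psi=\re\int_0^\lambda\Psi/R$. By (\ref{gapc}), this function is harmonic off $\Sigma$ and vanishes on $\Sigma$. Its charge on $B_1\cup\dots\cup B_j$ is $\nu_j(\Psi)$.

In the Toda case let $z=\Lambda-\varepsilon\lambda\to\infty$. One shift multiplies $\psi_\pm$ by a factor of exact order $z^{\mp1}$. Hence $f(L)_-\psi_+=(f(z)+O(1))\psi_+$ and $f(L)_-\psi_-=O(z^{-1})\psi_-$. Therefore
\[
\log|\Xi|=t\re f(z)-2n\log|z|+O(1)=-2tM_\Psi-2xM_0+O(1),\qquad x=\frac{n-Vt}N .
\]
In the KdV case, $\psi_\pm\sim\exp(\mp kx\mp k^{2m-1}t)$ with $k=\sqrt{\bar\Lambda-\lambda}$. Choose $\Psi\in\cP_m$ with $\Psi/R=dk^{2m-1}/d\lambda+O(|\lambda|^{-3/2})$. Since $\dot\Delta/R\sim dk/d\lambda$, we have $\lc\Psi=2m-1$. Again $\log|\Xi|=-2tM_\Psi-2xM_0+O(1)$.

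Let $G$ be the Green function of $\mathbb C\setminus\Sigma$. In both cases the maximum principle gives
\[
\log|\Xi|+2tM_\Psi+2xM_0=\sum_l\sigma_lG(\cdot,\mu_l)-\sum_l\tilde\sigma_lG(\cdot,\tilde\mu_l).
\]
Compare the charges on $B_1\cup\dots\cup B_j$. The charge of $G(\cdot,\mu)$ there is $\omega_j(\mu)$. The charge of $\log|\Xi|$ on a bounded component of $\Sigma$ is the winding number of $\Xi$ around it. This number is even, because $\Xi=1$ at both ends and the two sides contribute equally. Hence
\[
2t\nu_j(\Psi)+2jx\equiv\sum_l\sigma_l\omega_j(\mu_l)-\sum_l\tilde\sigma_l\omega_j(\tilde\mu_l)\pmod2 .
\]
Division by $2$ proves the lemma.\epf

\end{document}
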